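\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{times}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{How long can Bayesian agents on a network disagree?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ Bayesian agents on a strongly connected network of diameter $d$ receive conditionally independent binary signals about a binary state, and let them repeatedly announce their opinions. The announcements are known to stabilize within $n2^n$ rounds, and it has been an open problem whether this bound can be improved. We show that if the agents announce the more likely state, then a strict disagreement can last for $2^{cn}$ rounds, even with identically distributed signals. If they announce their posterior probabilities instead, then signals of equal accuracy always lead to exact consensus within $O(d^2n^4)$ rounds, while unequal accuracies may again require $2^{cn}$ rounds. The upper bound uses a special convex function, and the lower bounds come from explicit networks.
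\end{abstract}

\section{Introduction}

Let $G$ be a strongly connected directed graph with $n\ge 2$ vertices and diameter $d$. The vertices are called agents, and an edge from $i$ to $j$ means that $i$ observes $j$. Let $\theta$ be uniformly distributed on $\{-1,1\}$. Agent $i$ receives a signal $s_i$ with finitely many values, and the signals are independent conditionally on $\theta$. In each round $t=0,1,2,\ldots$ she makes an announcement $M_i^t$. Her information and her belief are given by
$$\F_i^t=\sigma\big(s_i,\ M_j^u:\ u<t,\ i\mbox{ observes }j\big),\qquad X_i^t=\Pp(\theta=1\,|\,\F_i^t).$$
In the \emph{belief model} we have $M_i^t=X_i^t$. In the \emph{action model}, $M_i^t\in\{-1,1\}$ is the sign of $2X_i^t-1$. One may think of experts who keep telling their colleagues either how probable a hypothesis is, or only whether they would bet on it.

We call $s=(s_1,\ldots,s_n)$ a \emph{profile}, and the atoms of $\F_i^t$, viewed as sets of profiles, the \emph{cells} of agent $i$ at time $t$. Ties in the action model are resolved by a fixed rule, which may depend on the agent and her cell. A signal $s_i\in\{-1,1\}$ has \emph{accuracy} $p$ if $\Pp(s_i=\theta\,|\,\theta)=p$. The literature on these models, surveyed in \cite{MT}, centers on three questions.

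\smallskip

$\cdot$ \textit{Agreement} -- whether the opinions coincide in the limit. Beliefs do, and so do actions unless the agents become indifferent; see \cite{Au, GK, GP, PK, RSV}.

\smallskip

$\cdot$ \textit{Learning} -- how good the limiting opinion is; see \cite{MST1, MST2}. In particular, if the beliefs of all agents coincide almost surely, then by \cite{MST1} they are equal to
$$Y=\Pp(\theta=1\,|\,s_1,\ldots,s_n).$$

$\cdot$ \textit{Complexity} -- how many rounds, and how much computation, the process requires; see \cite{Aa, HJMR, MOT}.

\smallskip

We deal with the number of rounds. The general estimate goes back to Geanakoplos and Polemarchakis \cite{GP} and Geanakoplos \cite{Ge}. It follows from the fact that each agent's partition into cells can be refined only a limited number of times.

\begin{thm}\label{old}
If the signals are binary, then in both models the announcements do not change after round $n2^n$.
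\end{thm}

H\k{a}z\l{}a, Jadbabaie, Mossel and Rahimian \cite[Section 1]{HJMR}, working in the action model, record as an open problem whether this bound can be improved. Our first result says that no subexponential bound is possible, even for the simplest signals.

\begin{thm}\label{actions}
There is an absolute constant $c>0$ with the following property. Let $p\in(\frac12,1)$ and let $n\ge n_0(p)$ be odd. Then there are a network of $n$ agents, with diameter at most $3$ and all signals of accuracy $p$, and a profile at which, in the action model,
$$X_A^t>\frac12>X_i^t\qquad\mbox{for all } i\ne A\mbox{ and all } 2\le t\le 2^{cn}.$$
Here $A$ is a fixed agent, and the rule for ties is arbitrary.
\end{thm}

The belief model behaves differently. Let $T$ be the first round in which $X_i^t=Y$ for every agent and every profile. By the result of \cite{MST1} quoted above, this is also the first round in which exact agreement is certain. The beliefs never change afterwards.

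\begin{thm}\label{beliefs}
Consider the belief model on an arbitrary strongly connected network.

(i) If all signals have the same accuracy $p\in(\frac12,1)$, then, with an absolute constant $C$,
\begin{equation}\label{main}
T\le Cd^2n^4\min\Big\{\log^2\frac1{1-p},\ n^2\Big\}.
\end{equation}

(ii) If the signals are conditionally i.i.d., with laws $\mu_{1},\mu_{-1}$ of full support on a set of $k$ elements, then $T\le C(\mu_1,\mu_{-1})\,d^2n^{3k+2}$.
\end{thm}

The assumption of identical distributions cannot simply be dropped. As in \cite{HJMR}, we allow some signals in the next statement to be uninformative.

\begin{thm}\label{unequal}
There is $c>0$ such that for all large $n$ one can find a connected undirected network of $n$ agents, and binary signals with accuracies in $[\frac12,\frac23]$, for which $T>2^{cn}$ in the belief model.
\end{thm}

Like Theorem \ref{old}, these statements concern the worst profile. The slow profiles in our examples are rare, and we have not tried to optimize the constant $c$ or the exponents.

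Three earlier results are close to Theorem \ref{beliefs}. Mossel, Olsman and Tamuz \cite{MOT} proved exact convergence in $2nd$ rounds for a Gaussian model, in which the estimates are linear and one can count dimensions. Feigenbaum, Fortnow, Pennock and Sami \cite{FFPS} showed that a market with one public price evaluates a weighted threshold function of $n$ private bits in at most $n$ rounds. Aaronson \cite{Aa} showed that, for arbitrary signals, agreement within $\varepsilon$ with probability $1-\delta$ can be reached with $O(nd^2/(\delta\varepsilon^2))$ messages. The last bound does not give exact agreement in polynomial time, since single profiles have exponentially small probability.

The paper is arranged as follows. In Section 2 we reduce Theorem \ref{beliefs} to a lemma about monotone functions of integer-valued sums. The lemma is proved in Section 3. As in \cite{Aa}, we follow a convex functional of the beliefs along a closed walk in $G$; general convex functions appear in this context in \cite{FNW}. The new ingredient is a function whose curvature concentrates near the possible values of $Y$, which makes the error decay geometrically. Sections 4 and 5 contain the two lower bounds. Both realize an exponentially long chain of interlocking cells, of the kind used in \cite{GP}, with a linear number of independent signals.

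\section{Basic reductions and the upper bound}

In this section and the next we consider the belief model, and independence is used only in the proof of Theorem \ref{beliefs} itself. Note that $X_i^t=\E(Y|\F_i^t)$. We discard the profiles of probability zero and write $q$ for the smallest probability of a profile. We assume that $Y$ is not constant and that
\begin{equation}\label{score}
Y\mbox{ is a nondecreasing function of }\ L=\ell_1(s_1)+\ldots+\ell_n(s_n),
\end{equation}
where the functions $\ell_i$ take integer values. Put $W=\sum_i(\max\ell_i-\min\ell_i)\ge1$.

An open interval between two consecutive values of $Y$ is called a \emph{gap}. There are at most $W$ gaps, and fewer than $1/q$. Fix an agent $o$. A gap is \emph{active} at time $t$ if, on some cell of $o$ at that time, $Y$ takes values on both sides of it. An inactive gap stays inactive, and if no gap is active, then $X_o^t=Y$. The following estimate, proved in Section 3, carries the whole argument.

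\begin{lemma}\label{centre}
Let $0<\gamma\le\Gamma$ and $\Lambda=\log\big(1+\frac{\Gamma}{q\gamma}\big)$. Suppose that all gaps active at time $t_0$ have length at most $\Gamma$. Then at some time $t_1\le t_0+170\,d^2W^2\Lambda^2$ all active gaps are shorter than $\gamma$.
\end{lemma}

\begin{prop}\label{general}
Assume \eqref{score}, and let $\kappa$ be the ratio of the lengths of the longest and the shortest gap. Then
$$T\le 170\,d^2W^2\min\Big\{\log^2\Big(1+\frac\kappa q\Big),\ W\log^2\Big(1+\frac1q\Big)\Big\}.$$
\end{prop}

\begin{proof}
For the first bound, apply Lemma \ref{centre} with $t_0=0$, taking for $\Gamma$ and $\gamma$ the largest and the smallest length of a gap. For the second, apply it repeatedly, with $\gamma=\Gamma$ equal to the length of the longest gap which is still active. Each application makes at least one gap inactive, so at most $W$ are needed. Neither bound depends on the choice of $o$.
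\end{proof}

\begin{proof}[Proof of Theorem \ref{beliefs}]
(i) Let $\lambda=p/(1-p)$ and let $L$ be the number of signals equal to $1$. Then $Y=\lambda^S/(1+\lambda^S)$ with $S=2L-n$. Hence \eqref{score} holds with $W=n$, and $q\ge(1-p)^n$. The lengths of the gaps are
$$\frac{\lambda^2-1}{(1+\lambda^{-S})(1+\lambda^{S+2})},\qquad S=-n,\,-n+2,\,\ldots,\,n-2.$$
The denominators lie between $1$ and $(1+\lambda^n)^2\le(1-p)^{-2n}$, so $\kappa\le(1-p)^{-2n}$. Proposition \ref{general} gives the first bound in \eqref{main}.

For the second bound, note that the odds of $\theta=1$ given a nonempty set $K$ of profiles are
$$\sum_{s\in K}\lambda^{L(s)}\Big/\sum_{s\in K}\lambda^{n-L(s)}.$$
Thus two sets lead to the same belief if and only if $\lambda$ is a root of a certain polynomial, whose coefficients are integers of absolute value at most $4^n$. By Cauchy's bound, such a polynomial either vanishes identically or has no root in $[4^n+1,\infty)$. By induction on $t$, the cells of all agents are the same for all $\lambda$ in this half-line. So is $T$, which is the first time at which $L$ is constant on every cell. We may therefore assume that $1/(1-p)=1+\lambda\le4^n+2$, and use the first bound.

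(ii) We may assume that $\mu_1\ne\mu_{-1}$, since otherwise $T=0$. Define $z\in\mathbb{R}^k$ by $z_r=\log(\mu_1(r)/\mu_{-1}(r))$. Consider the polyhedron of all $u\in\mathbb{R}^k$ such that, for every $a\in\{-n,\ldots,n\}^k$,
$$a\cdot u\ge1\ \mbox{ if }a\cdot z>0,\qquad a\cdot u=0\ \mbox{ if }a\cdot z=0.$$
It contains a multiple of $z$ and its constraints have rank $k$, so it has a vertex. By Cramer's rule, a positive multiple of this vertex is an integer vector $\ell$ with $|\ell_r|\le k!\,n^{k-1}$. Put $L=\sum_i\ell_{s_i}$. If the vectors of signal counts of two profiles differ by $a$, then their log-likelihood ratios differ by $a\cdot z$, and their values of $L$ by $a\cdot\ell$. These numbers have the same sign, so \eqref{score} holds with $W\le2k!\,n^k$. Since $\log(1/q)=O(n)$, the second bound of Proposition \ref{general} completes the proof.
\end{proof}

\section{Proof of Lemma \ref{centre}}

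We keep the assumptions of the lemma, fix $t\ge t_0$ and write $X=X_o^t$. For $x\ge\min Y$, let
$$g(x)=\frac12+\max\{L(s):\ Y(s)\le x\}.$$
By \eqref{score}, we have $L\le g(x)-\frac12$ if $Y\le x$, and $L\ge g(x)+\frac12$ if $Y>x$. Consequently, the quantities
$$\varepsilon_t=\E|Y-X|,\qquad \beta_t=\E\big[(Y-X)(L-g(X))\big]=\E\big[|Y-X|\,|L-g(X)|\big]$$
satisfy $\varepsilon_t\le2\beta_t$. We first show that an agent who is in error must differ from somebody by a comparable amount. The device of testing the error against an additive statistic is known from the qualitative results of \cite{FFPS, MST1, Os}.

\begin{prop}\label{bet}
For any times $u_1,\ldots,u_n$ we have $2\beta_t\le W\max_j\E|X_j^{u_j}-X|$.
\end{prop}

\begin{proof}
Let $\xi_j=\ell_j(s_j)-\frac12(\max\ell_j+\min\ell_j)$. The variable $L-g(X)-\sum_j\xi_j$ is a function of $X$, and hence is orthogonal to $Y-X$. Moreover, $\xi_j$ is $\F_j^{u_j}$-measurable. Therefore
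$$\beta_t=\sum_j\E\big[(Y-X)\xi_j\big]=\sum_j\E\big[(X_j^{u_j}-X)\xi_j\big],$$
and the claim follows from $\sum_j\|\xi_j\|_\infty\le W/2$.
\end{proof}

Now we introduce the special function. Let $\mathcal{Y}$ be the set of values of $Y$, and put
$$\tau=q\gamma,\qquad \rho(x)=\tau+\operatorname{dist}(x,\mathcal{Y}).$$
Let $\Phi:\mathbb{R}\to\mathbb{R}$ satisfy $\Phi''=1/\rho$, and define
$$D(y,x)=\Phi(y)-\Phi(x)-\Phi'(x)(y-x)=\int_x^y\frac{y-u}{\rho(u)}\,du.$$
We measure the error of agent $o$ by
$$R_t=\E\Phi(Y)-\E\Phi(X_o^t)=\E D(Y,X_o^t).$$
By Jensen's inequality, $R_t$ is nonnegative and nonincreasing in $t$.

\begin{prop}\label{special}
(i) If $Z,Z'$ are functions of the profile with $\E(Z'|Z)=Z$, then
$$\big(\E|Z'-Z|\big)^2\le2\big(\E\Phi(Z')-\E\Phi(Z)\big)\big(\tau+\E|Y-Z|+\E|Z'-Z|\big).$$

(ii) For $t\ge t_0$ we have $R_t\le4\Lambda\beta_t$ and $R_t\le2\Lambda\Gamma/q^2$.
\end{prop}

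\begin{proof}
(i) For $u$ between $x$ and $y$ we have $\rho(u)\le\rho(x)+|y-x|$, and hence
$$(y-x)^2\le2D(y,x)\big(\rho(x)+|y-x|\big).$$
Substitute $x=Z$ and $y=Z'$, take square roots and apply the Cauchy--Schwarz inequality. This gives the claim, because $\E D(Z',Z)=\E\Phi(Z')-\E\Phi(Z)$ and $\rho(Z)\le\tau+|Y-Z|$.

(ii) Fix a profile with $X\ne Y$, and let $\nu$ be the number of gaps which meet the interval between $X$ and $Y$. This interval lies in the convex hull of the values of $Y$ on the current cell of $o$. Thus all these gaps are active and have length at most $\Gamma$. The integral of $1/\rho$ over each of them is at most $2\log(1+\Gamma/(2\tau))\le2\Lambda$, so
\begin{equation}\label{Dup}
D(Y,X)\le2\Lambda\nu|Y-X|.
\end{equation}
The second estimate follows, as $|Y-X|\le\nu\Gamma$ and $\nu<1/q$.

If $Y>X$, then $\nu$ is the number of points of $\mathcal{Y}$ in $(X,Y]$. By \eqref{score}, they correspond to distinct integers in $[g(X)+\frac12,L]$. If $Y<X$, then $\nu$ is the number of points of $\mathcal{Y}$ in $[Y,X)$, and they correspond to distinct integers in $[L,g(X)-\frac12]$. In both cases
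$$\nu\le|L-g(X)|+\frac12\le2|L-g(X)|.$$
Together with \eqref{Dup}, this gives the first estimate.
\end{proof}

The two propositions combine into a contraction property.

\begin{prop}\label{contr}
If a gap of length at least $\gamma$ is active at time $t\ge t_0$, then
$$R_t\ge\frac\tau6\qquad\mbox{and}\qquad R_{t+2d}\le\Big(1-\frac1{12\,dW^2\Lambda}\Big)R_t.$$
\end{prop}

\begin{proof}
Some cell of $o$ contains two profiles whose values of $Y$ differ by at least $\gamma$. Hence $\varepsilon_t\ge q\gamma=\tau$. Proposition \ref{special} (i), with $Z=X$ and $Z'=Y$, yields $\varepsilon_t^2\le6R_t\varepsilon_t$, which proves the first inequality.

Apply Proposition \ref{bet} with $u_j=t+a_j$, where $a_j\le d$ is the distance from $j$ to $o$ in $G$. Let $j$ attain the maximum. Since $\beta_t>0$, we have $j\ne o$. Put $a=a_j$, and choose agents
$$o=v_0,\ v_1,\ \ldots,\ v_a=j,\ \ldots,\ v_b=o,\qquad b\le2d,$$
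such that $v_{k+1}$ observes $v_k$ for each $k$. Let $Z_k=X_{v_k}^{t+k}$. Agent $v_{k+1}$ knows $Z_k$ at time $t+k+1$, so
$$\E(Z_{k+1}|Z_k)=\E(Y|Z_k)=Z_k.$$
In particular, $\E\Phi(Z_k)$ is nondecreasing in $k$. Set $e_k=\E|Z_{k+1}-Z_k|$ and $V=e_0+\ldots+e_{a-1}$. By the choice of $j$,
$$\tau\le\varepsilon_t\le2\beta_t\le WV.$$
For $k<a$, the triangle inequality now gives
$$\tau+\E|Y-Z_k|+e_k\le\tau+\varepsilon_t+V\le3WV.$$
Using both parts of Proposition \ref{special}, we conclude that
\begin{align*}
R_t-R_{t+2d}&\ge\E\Phi(Z_b)-\E\Phi(Z_0)\ge\sum_{k<a}\frac{e_k^2}{6WV}\\
&\ge\frac{V}{6dW}\ge\frac{\beta_t}{3dW^2}\ge\frac{R_t}{12\,dW^2\Lambda}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{centre}]
Suppose that a gap of length at least $\gamma$ is active at time $t_0+2dK$, for some integer $K\ge0$. It is then active at all earlier times, and Propositions \ref{special} and \ref{contr} imply
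$$\frac\tau6\le R_{t_0+2dK}\le\frac{2\Lambda\Gamma}{q^2}\exp\Big(-\frac K{12\,dW^2\Lambda}\Big).$$
We have $2\le1/q\le\Gamma/\tau=e^\Lambda-1$. Hence $\Lambda>1$ and $12\Lambda\Gamma/(\tau q^2)\le12\Lambda e^{3\Lambda}\le e^{7\Lambda}$. It follows that $K\le84\,dW^2\Lambda^2$, and we may take $t_1=t_0+2d(\lfloor84\,dW^2\Lambda^2\rfloor+1)$.
\end{proof}

\section{Proof of Theorem \ref{actions}}

Let $N=2^m$. Both lower bounds use the pairs of integers
\begin{equation}\label{chain}
x,y\in\{0,1,\ldots,N-1\},\qquad y-x\in\{0,1\}.
\end{equation}
Such a pair is determined by its \emph{level} $k=x+y\in\{0,\ldots,2N-2\}$. The value of $x$ leaves at most the two levels $2x$ and $2x+1$ possible, and the value of $y$ at most the levels $2y-1$ and $2y$.

We start with a Boolean formula. Add a third integer $r$, subject to
\begin{equation}\label{extra}
x+y\le r<2N.
\end{equation}
There are $2N-k$ triples $(x,y,r)$ of level $k$, a number which strictly decreases with $k$. Conditions \eqref{chain} and \eqref{extra} can be checked from the binary digits of $x,y,r$ by a circuit with $O(m)$ gates of fan-in two. We include a gate $e$ which is true exactly when $x=y$. Introducing a variable for each gate, we obtain a conjunction of $O(m)$ clauses, each with at most three literals, whose satisfying assignments are in bijection with the triples. Truth will be identified with $1$ and falsity with $-1$.

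Next we turn the formula into a network. The idea of testing clauses by agents, and of cancelling the evidence carried by auxiliary signals, comes from the hardness reductions of \cite{HJMR}. There are three kinds of agents.

\smallskip

$\cdot$ \textit{Leaves.} There is one leaf for each of the two literals of each variable, and two further leaves $z$ and $h$. There are also \emph{constant} leaves, each with a prescribed signal, at least two of each sign. Every leaf observes only the agent $B$ introduced below.

\smallskip

$\cdot$ \textit{Testers.} A tester observes $B$ and five leaves. Her prescribed signal is $1$.

\smallskip

$\cdot$ \textit{Agents $A$ and $B$.} Their prescribed signals are $-1$. They observe each other, all testers and all constant leaves. In addition, $A$ observes both leaves of each digit of $x$, and $B$ both leaves of each digit of $y$.

\smallskip

In round $0$ everybody announces her signal. In round $1$ everybody announces the sign of the sum of the signals she knows, provided that this sum is nonzero. Thus, if the prescribed signals occur, a tester announces in round $1$ the majority of her five leaves. Given one, two or three leaves, we get their disjunction by adding two positive constant leaves and filling the remaining places with negative ones. Exchanging the signs of the constants gives their conjunction. We use $O(m)$ such testers to check that
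\begin{enumerate}
\item the two leaves of each variable have opposite signals (their disjunction is true and their conjunction false), and so do $z$ and the leaf of $\neg e$;
\item each clause is satisfied;
\item $s_h=1$.
\end{enumerate}
The constant leaves are chosen so that all the prescribed signals in the network add up to $-1$. This can be done with $O(m)$ agents in total, and their number is odd. By adding pairs of opposite constant leaves, we obtain any large odd $n$, with $m\ge cn$. Everybody else observes $B$, and every agent is at distance at most $2$ from $B$, so the diameter is at most $3$.

Call a profile \emph{good} if the prescribed signals occur and conditions 1--3 hold. Good profiles correspond to the triples $(x,y,r)$. At a good profile of level $k$ we have
$$\sum_is_i=-1+s_h+s_z=(-1)^k.$$
Hence an agent whose cell consists of good profiles strictly prefers $1$ if most of them have an even level, and $-1$ if most have an odd level. At a good profile, the signals known to $A$ in round $1$ add up to $-1$, and the same holds for $B$. So both announce $-1$ in round $1$. In round $2$, having seen the results of the tests, both know that the profile is good.

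Some testers know the parity of the level, so we have to make sure that they do not disclose it. The reason they do not is that $B$ is usually far better informed than they are.

\begin{prop}\label{herd}
Let $m\ge m_0(p)$ and $t\ge2$. At any profile at which $B$ announces $-1$ in rounds $1,\ldots,t-1$, all leaves and testers strictly prefer $-1$ in round $t$.
\end{prop}

\begin{proof}
Write $\Pp_\pm=\Pp(\,\cdot\,|\,\theta=\pm1)$, and let $E$ be the event that $B$ announces $-1$ in rounds $1,\ldots,t-1$. The likelihood ratios $Q_u=X_B^u/(1-X_B^u)$ form a positive martingale under $\Pp_-$, so $(\sqrt{Q_u})$ is a supermartingale. The information of $B$ in round $1$ consists of at least $m$ signals, and therefore
$$\E_-\sqrt{Q_1}\le\zeta:=\big(2\sqrt{p(1-p)}\,\big)^m.$$
By the maximal inequality, $\Pp_-(E^c)\le\Pp_-(\sup_{u\ge1}Q_u\ge1)\le\zeta$. Also,
$$\Pp_+(E)\le\Pp_+(Q_1\le1)=\E_-\big[Q_1\mathbf{1}_{\{Q_1\le1\}}\big]\le\zeta.$$
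The information of a leaf at time $t$ is generated by her signal, the signal of $B$, and the announcements of $B$ in rounds $1,\ldots,t-1$. For a tester we only need to add the signals of her five leaves, since their announcements are functions of these data. Thus the cell in question has the form $E\cap J$, where the event $J$ specifies at most seven signals. For large $m$,
$$\Pp_-(E\cap J)\ge(1-p)^7-\zeta>\zeta\ge\Pp_+(E\cap J).\qedhere$$
\end{proof}

\begin{prop}\label{peel}
Let $m\ge m_0(p)$ and $t\ge2$. At a good profile of level $k\ge t-2$, the following holds in round $t$, with all preferences strict.

(i) All leaves and testers announce $-1$.

(ii) If $k\ge t-1$, then $A$ announces $1$ and $B$ announces $-1$.

(iii) If $k=t-2$ is even, then $B$ announces $1$. If $k=t-2$ is odd, then $A$ announces $-1$.
\end{prop}

\begin{proof}
Assume the claim for rounds $2,\ldots,t-1$; for $t=2$ this is vacuous. At every good profile of level at least $t-2$, the announcements in these rounds were given by (i) and (ii). In particular, $B$ has always announced $-1$, and Proposition \ref{herd} gives (i).

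We claim that the cell of $A$ at time $t$ consists exactly of the good profiles with the same $x$ and level at least $t-2$. She knows $x$ and knows that the profile is good. She cannot distinguish between the listed profiles: in rounds $0$ and $1$ her observations at a good profile depend only on $x$, and later they were given by (i) and (ii). Any other good profile with the same $x$ has the even level $2x=t-3$. There $B$ announced $1$ in round $t-1$, by (iii), so this profile is excluded.

In the same way, the cell of $B$ consists of the good profiles with the same $y$ and level at least $t-2$. Here the only level which can be missing is the odd level $2y-1=t-3$, at which $A$ announced $-1$ instead of $1$ in round $t-1$.

If $k\ge t-1$, no level has been excluded from either cell, and $y\ge1$. In each cell the lowest level has a strict majority of the profiles. This level is $2x$ for $A$ and $2y-1$ for $B$, which proves (ii). If $k=t-2$ is even, the cell of $B$ contains only the level $k$. If $k=t-2$ is odd, the same is true of the cell of $A$. This proves (iii).
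\end{proof}

\begin{proof}[Proof of Theorem \ref{actions}]
Take a good profile of level $2N-2$. Parts (i) and (ii) of Proposition \ref{peel} apply for all $2\le t\le2N-1$, and $2N-1\ge2^{cn}$.
\end{proof}

\section{Proof of Theorem \ref{unequal}}

In the belief model, an agent who knew $y-x$ could not be silenced as above. We therefore enforce \eqref{chain} by local constraints, none of which sees this difference. The construction uses randomized commutators, a device due to Barrington \cite{Ba} and Kilian \cite{Ki}.

\begin{prop}\label{csp}
There is a system of $O(m)$ constraints, each on at most five Boolean variables and each labelled left or right, with the following properties. The variables are the digits of $x$, which occur only in left constraints, the digits of $N-1-y$, which occur only in right constraints, and $O(m)$ auxiliary variables, each occurring in some constraint.

(i) A pair $(x,y)$ extends to a solution if and only if \eqref{chain} holds.

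(ii) Fix $x<N-1$ and the values of the variables of one left constraint. Then there are as many solutions with $y=x$ as with $y=x+1$. Likewise, for fixed $y>0$ and fixed values of the variables of one right constraint, there are as many solutions with $x=y$ as with $x=y-1$.
\end{prop}

\begin{proof}
Let $\hat x\in\{0,1\}^m$ be the Gray code of $x$, that is, the digitwise sum modulo $2$ of $x$ and $\lfloor x/2\rfloor$. The map $x\mapsto\hat x$ is a bijection. The codes of $x$ and $x+1$ differ only at the position $j(x)$ of the lowest zero digit of $x$; we put $j(N-1)=m$. For $0\le i<m$ and $b\in\{0,1\}$, define
$$u_{i,b}=\mathbf{1}_{\{i\ne j(x),\ \hat x_i=b\}},\qquad v_{i,b}=\mathbf{1}_{\{\hat y_i\ne b\}}.$$
Then \eqref{chain} holds if and only if all the $2m$ products $u_{i,b}v_{i,b}$ vanish. The variables $u_{i,b}$ are computed from $x$ by a circuit with $O(m)$ gates of fan-in two. Each gate gives an auxiliary variable and a left constraint. We treat the variables $v_{i,b}$ in the same way, using right constraints.

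For each pair $(u,v)=(u_{i,b},v_{i,b})$, introduce $r_0,r_1,r_2,r_3\in\{1,2,3\}$, each coded by two new variables. With the transpositions $\alpha=(1\,2)$ and $\pi=(2\,3)$, impose the four constraints
$$r_1=\alpha^u(r_0),\qquad r_2=\pi^v(r_1),\qquad r_3=\alpha^u(r_2),\qquad r_0=\pi^v(r_3).$$
The first and the third are left, and the other two are right. If $uv=1$, they have no solution, since $(\pi\alpha)^2$ has no fixed point. If $uv=0$, they have three solutions, in which each $r_l$ takes each value once. This proves (i), and shows that every pair satisfying \eqref{chain} has $3^{2m}$ extensions. In a uniformly random extension, the variables of a left constraint are determined by $x$ and at most one uniformly distributed $r_l$. The symmetric statement holds for right constraints, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unequal}]
Every agent $i$ will have a weight $w_i\ge0$ and an accuracy $p_i$ given by $p_i/(1-p_i)=e^{\eta w_i}$. Here $\eta>0$ is so small that all $p_i\le\frac23$. We say that $i$ is \emph{on} if $s_i=1$. The probabilities of a profile given $\theta=\pm1$ are proportional to $e^{\pm\eta S}$, where $S$ is the total weight of the agents who are on. Signals of weight zero never affect any announcement, and we ignore them.

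The agents of positive weight are called \emph{holders}. Each variable of Proposition \ref{csp} has a holder, who is on when the variable equals $1$. The $i$-th digits of $x$ and of $N-1-y$ have weight $2^i$, and the auxiliary variables have the distinct weights $2^m,2^{m+1},\ldots$. Thus an assignment $\sigma$ to the variables of one constraint is determined by its weight $w(\sigma)$. Let $H$ exceed twice the total weight of all the variables. For each constraint and each assignment $\sigma$ satisfying it, add a holder of weight $H-w(\sigma)$, called a \emph{selector}. Finally, give each selector and each holder of an auxiliary variable a \emph{twin} of the same weight.

The remaining agents have weight zero. They are two hubs and a number of checkers, each checker having a target value. The edges are as follows.

\smallskip

$\cdot$ Each constraint has a checker with the same label and target $H$. She is adjacent to its selectors and to the holders of its variables.

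\smallskip

$\cdot$ Each pair of twins is adjacent to a checker whose target is their common weight. She takes the label of any one constraint to which the original holder belongs.

\smallskip

$\cdot$ All checkers are adjacent to each other. The left hub is adjacent to the left checkers and to the holders of the digits of $x$. The right hub is adjacent to the right checkers and to the holders of the digits of $N-1-y$.

\smallskip

This connected network has $O(m)$ agents. Adding left checkers with no holders and target $0$, we reach any large $n$, with $m\ge cn$.

Call a profile \emph{good} if, for each checker, the adjacent holders who are on have total weight equal to her target. For the checker of a constraint, this total is below $H$ if no selector is on, and above $H$ if at least two are. So it equals $H$ precisely when one selector is on and the variables carry the corresponding assignment. The other checkers require that exactly one of two twins be on. Consequently, good profiles are in bijection with the solutions of the system, and they satisfy $S=S_0+x-y$ for a constant $S_0$. Any nonempty set of good profiles with equally many of even and odd level gives the same belief $b_*$. This number lies strictly between the two values which $Y$ takes at good profiles.

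In round $0$ the holders reveal their signals. In round $1$ each checker reveals the total weight she sees, and the hubs reveal $x$ and $y$. So in these two rounds a checker's announcements are the same at all good profiles. From round $2$ on, every checker knows whether the profile is good; the left ones know $x$ and the right ones know $y$. We prove by induction on $t\ge1$ that at every good profile whose level satisfies
\begin{equation}\label{range}
t-1\le k\le2N-1-t,
\end{equation}
all checkers announce $b_*$ in rounds $2,\ldots,t$.

For $t=1$ there is nothing to prove. Let $t\ge2$, and let $\Omega'$ be the set of good profiles with levels in $[t-2,2N-t]$. By the inductive assumption, the announcements of all checkers up to round $t-1$ are constant on $\Omega'$. After the checkers are removed, the network splits into the two hubs with their digit holders, and isolated holders. Hence, on $\Omega'$ and up to round $t-1$, the announcements of the left hub and her digit holders depend only on $x$. Those of an isolated holder depend only on her own signal.

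Consider a left checker at a good profile satisfying \eqref{range}. Both levels $2x$ and $2x+1$ exist and are contained in $\Omega'$. By the preceding paragraph, her cell at time $t$ consists of all good profiles with the same $x$ and the same signals of her adjacent holders. These signals are functions of the variables of one left constraint. By Proposition \ref{csp} (ii), the cell contains equally many profiles of both levels, so she announces $b_*$. The argument for right checkers is symmetric, and the induction is complete.

The level $k=N-1$ satisfies \eqref{range} with $t=N$. At such a profile the checkers still hold the belief $b_*\ne Y$ in round $N$. Therefore $T>N\ge2^{cn}$.
\end{proof}

\end{document}
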